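\documentclass[aps,pra,onecolumn,amsmath,amssymb,10pt]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Shortest-path law of correlations in dynamically tuned Ising models at finite time and arbitrary distance: application of a backbone expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a shortest-path law for the antiferromagnetic (AF) correlation in the dynamically tuned Ising model of Rydberg arrays. The law was previously known as the leading term of a time series and from numerical results on small lattices. We consider a drive at negative detuning, with a duration below a threshold that depends on neither the system size nor the distance. For every pair of sites in a 1D chain, a $2\times n$ lattice, or an $n\times n$ lattice, the exact connected correlation is then $\N F_R\,e^{O(RA^2)}$. Here $R$ is the distance, $\N$ the number of shortest paths, $A$ the pulse area, and $F_R$ a single-path function that we give explicitly for all $R$. The correlation has the N\'eel sign at all distances, as it does on every bipartite graph of bounded degree, and it decays as $e^{-2R\ln R+O(R)}$. For arbitrary sweeps we obtain an additive error bound. Finally, we show that the error $RA^2$ is optimal, and that the first violation of the law comes from plaquettes between shortest paths.
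\end{abstract}

\maketitle

\section{Introduction}

How correlations form in a driven many-body system is a basic question of nonequilibrium physics, and controlled answers are rare away from integrable models. Lieb-Robinson bounds limit the size of a correlation from above \cite{LR,BHV,NOS,CL}, and cluster expansions approximate local observables at short times with a small additive error \cite{WA}. Neither fixes the sign or the relative size of the very small correlations between distant sites. These features can be seen in Rydberg arrays, which realize Ising models with tunable fields and single-site readout \cite{Lienhard,Guardado}.

Lienhard \emph{et al.} \cite{Lienhard} observed that AF correlations within one Manhattan shell follow the number of shortest paths between the two sites. They explained this by the leading term of a linked-cluster series in the duration $T$, which they found at order $T^{4R+2}$ for distance $R$. Wang \emph{et al.} \cite{Wang} used the Magnus expansion (ME) to obtain higher orders for $R=1,2$ and the leading order for $R=3$. They found numerically that the path law at $R=2$ persists for a long time, and they attributed its eventual failure to longer paths. Later work treated inequivalent paths \cite{Wang2} and higher orders at the first few distances \cite{Wu}. Related results are the fourth-order expansion in the Rabi frequency \cite{SC} and the shortest-path formula for the leading term of a commutator norm \cite{ML}. All these expansions are truncated at a fixed order. To our knowledge, the path law has not been established on any time interval that is independent of $R$, and neither has the alternating sign of the correlation.

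In this paper, we sum the expansion to all orders. Our main result is
\begin{equation}\label{main}
e^{-KRA^2}\le\frac{C_{ij}(T)}{\N_{ij}F_R(T)}\le e^{KRA^2}
\end{equation}
for all pairs $i\ne j$ of a rectangular array driven for a short time at negative detuning. Here $C_{ij}$ is the connected correlation, $\N_{ij}$ the number of shortest paths, $A$ the pulse area, and $F_R$ the explicit function in Eq.~(\ref{FR}). The constant $K$ and the allowed time interval are independent of $R$ and of the size of the array. The same expansion gives the N\'eel sign on bipartite graphs, an error bound for arbitrary graphs and sweeps, and the first correction to the law at every distance. That correction shows that the exponent in Eq.~(\ref{main}) can be improved only by a constant factor.

Section~\ref{model} defines the Hamiltonian, the quench, and the assumptions. In Sec.~\ref{results} we construct the expansion, evaluate it on a chain, prove Eq.~(\ref{main}), and analyze the breakdown of the law. Section~\ref{discussion} discusses experimental signatures and the limits of the result.

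\section{Model and method}\label{model}

\subsection{Ising-like Rydberg system}

The atoms occupy the sites of a finite connected graph in which each site has at most $z$ neighbors. With $\hbar=1$, the Hamiltonian is
\begin{equation}\label{H}
H(t)=\frac{\Omega(t)}2\sum_v\sigma^x_v-\delta(t)\sum_v n_v+U\sum_{\langle vw\rangle}n_vn_w,\qquad U>0,
\end{equation}
where $n=|\!\uparrow\rangle\langle\uparrow\!|$, $\sigma^+=|\!\uparrow\rangle\langle\downarrow\!|=(\sigma^-)^\dagger$, and $\sigma^x=\sigma^++\sigma^-$. By a \emph{rectangular array} we mean a Cartesian product of open chains and rings of even length, in any dimension. This includes the three geometries of Ref.~\cite{Wang}.

\subsection{Quench process and antiferromagnetic correlation}

All atoms start in $|\!\downarrow\rangle$. The functions $\Omega(t)$ and $\delta(t)$ are real, bounded, and piecewise continuous on $[0,T]$. At time $T$ we consider
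\begin{equation}
C_{ij}=\langle n_in_j\rangle-\langle n_i\rangle\langle n_j\rangle
\end{equation}
for two sites at graph distance $R\ge1$, joined by $\N_{ij}$ shortest paths. Define the pulse area and an energy scale,
\begin{equation}
A=\int_0^T|\Omega(t)|\,dt>0,\qquad \Lambda=\sup_t|\delta(t)|+2zU .
\end{equation}
We call the quench \emph{short} if
\begin{equation}\label{short}
\Lambda T\le1,\qquad A\le A_0,
\end{equation}
and \emph{negatively detuned} if, throughout $[0,T]$,
\begin{equation}\label{neg}
\Omega(t)\ge0,\qquad \delta(t)\le-\delta_*<0 .
\end{equation}
In the latter case we put $\rho=2\Lambda/\delta_*$. The positive constants $A_0$, $K_0$, and $K$ depend only on $z$, or only on $z$ and $\rho$ in statements that assume (\ref{neg}). The protocols of Refs.~\cite{Lienhard,Wang} start at negative detuning, so they meet both conditions during an initial time interval.

\section{Result and analysis}\label{results}

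\subsection{Backbone expansion}

We first write $C_{ij}$ as an exact sum over walks from $i$ to $j$. The construction borrows three ideas: the ``blips'' of the spin-boson problem \cite{Leggett}, the selection of a self-avoiding path by first visits \cite{CL}, and the extraction of a backbone from a graphical expansion \cite{Aizenman}.

\emph{Histories.} Iterating $d\langle O\rangle/dt=\langle i[H,O]\rangle$ expresses an expectation value at time $T$ through commutators applied at decreasing times. We expand operators in products of $1$, $n$, and $\sigma^\epsilon$ with $\epsilon=\pm$. The nonzero commutators are
\begin{align}
&i[\tfrac12\sigma^x,n]=-\tfrac i2\textstyle\sum_\epsilon\epsilon\sigma^\epsilon,\qquad
i[\tfrac12\sigma^x,\sigma^\epsilon]=\tfrac{i\epsilon}2(1-2n),\qquad
i[n,\sigma^\epsilon]=i\epsilon\sigma^\epsilon,\nonumber\\
&i[n_vn_w,\sigma_v^\epsilon]=i[n_vn_w,\sigma_v^\epsilon n_w]=i\epsilon\,\sigma_v^\epsilon n_w,\qquad
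i[n_vn_w,\sigma_v^\epsilon\sigma_w^{\epsilon'}]=\tfrac i2(\epsilon+\epsilon')\,\sigma_v^\epsilon\sigma_w^{\epsilon'}.
\end{align}
Give a site the occupation $c=0$, $1$, or $\frac12$ when it carries $1$ (empty), $n$, or $\sigma^\epsilon$, respectively. Read from $T$ down to $0$, the commutators give the following rules.

An $n$ turns into $\sigma^\epsilon$ at a time $b$, and this turns into $1$ or back into $n$ at a time $a<b$. The interval $(a,b)$ is a \emph{blip}. A blip on site $v$ acquires the phase $e^{i\epsilon\phi}$, with
\begin{equation}\label{phi}
\phi=\int_a^b\Big[U\sum_{w\sim v}c_w(t)-\delta(t)\Big]dt .
\end{equation}
It can also create an $n$ on an empty neighbor, with amplitude $i\epsilon U\,dt$. We call this a \emph{birth} with parent $v$. All sites must be empty at $t=0$, because every other product has zero expectation in the initial state.

A \emph{history} records all these events, but not the signs $\epsilon$. Since $c_w$ does not depend on any sign, the sums over signs factorize. A blip with $m$ births receives the real weight
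\begin{equation}\label{blip}
\tfrac12\,\Omega(a)\Omega(b)\,\kappa\,U^m\cos(\phi+m\pi/2),
\end{equation}
where $\kappa=1$ if it ends in $1$ and $\kappa=-2$ if it ends in $n$. The weight of a history is the product over its blips. The sum over histories, which includes integration over all event times, is a Dyson series in a finite-dimensional space and converges absolutely.

\emph{The connected part.} Give each site a red and a blue \emph{slot}. At time $T$, put $n$ in the red slot of $i$ and in the blue slot of $j$; these two slots are the \emph{roots}. A birth inherits the color of its parent. Fix $\tau\in[0,T]$. For $t>\tau$, let the two colors evolve independently. For $t<\tau$, let $c_w$ in Eq.~(\ref{phi}) be the sum over both slots, and allow a birth only if both slots of the target site are empty.

Let $E(\tau)$ be the total weight. Then $E(0)=\langle n_i\rangle\langle n_j\rangle$. For $\tau=T$ no site is ever doubly occupied and the colors merely record ancestry, so $E(T)=\langle n_in_j\rangle$. Hence $C_{ij}=\int_0^TE'(\tau)\,d\tau$.

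The derivative inserts the difference of the two generators at time $\tau$. We call this insertion the \emph{contact}. It joins a blip in an \emph{active} slot to an occupied \emph{passive} slot of the other color on a neighboring site $w$, and it raises $m$ of that blip by one. It has two forms:
\begin{itemize}
\item A \emph{direct} contact comes from the change in the phase. It carries the occupation $c(\tau)$ of the passive slot as a factor.
\item A \emph{blocked} contact subtracts a birth that is no longer allowed. It carries a factor $-1$ and creates an $n$ in the other slot of $w$, which must be empty.
\end{itemize}

\emph{The backbone.} The first birth of a slot is the one with the largest time. Starting from the active slot, pass to the parent of its first birth, and repeat until a root is reached. Do the same from the passive slot. First-birth times increase at each step, so each of the two arms is self-avoiding, although they may cross each other. Together with the contact bond they form a walk $\gamma=(\gamma_0=i,\dots,\gamma_L=j)$.

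Let $s$ be the position of the passive slot. Let $t_p$ be the time of the birth or contact on the bond $(p-1,p)$, and set $t_0=t_{L+1}=T$. Write $t_p^+$ and $t_p^-$ for the larger and the smaller of $t_p$ and $t_{p+1}$. Slot $p$ is then first occupied at $t_p^+$, and $\tau=t_s^-$. We \emph{mark} one blip $(a_p,b_p)$ in each of these slots. For $p\ne s$ it is the blip containing $t_p^-$, and for $p=s$ it is the blip with the largest $a$ below $\tau$. These variables satisfy
\begin{equation}\label{domain}
\begin{gathered}
t_0>\dots>t_s,\qquad t_{s+1}<\dots<t_{L+1},\\
0<a_p<t_p^-<b_p<t_p^+\quad(p\ne s),\qquad 0<a_s<\tau,\qquad a_s<b_s<t_s^+ .
\end{gathered}
\end{equation}
We denote this domain by $\D_L$; integration over it includes the sum over $s=0,\dots,L$. A \emph{backbone} $B$ is a walk together with a point of $\D_L$ for which both arms are self-avoiding. Each history has exactly one backbone. Therefore
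\begin{equation}\label{exact}
C_{ij}=\sum_{\gamma}\int S(B),
\end{equation}
where $S(B)$ is the total weight of the histories with backbone $B$.

Exactly one of these histories has no unmarked blip. This \emph{bare} history has a direct contact, and it is always allowed because its births occur above $\tau$. Its weight is
\begin{equation}\label{W}
W(B)=(-U)^L\,c_s(\tau)\cos\phi_s\prod_{p\ne s}\sin\phi_p\prod_{p=0}^L\frac{\Omega(a_p)\Omega(b_p)}2 .
\end{equation}
In every history $|\phi|\le\Lambda(b-a)$, so $|W|$ is at most
\begin{equation}\label{What}
\widehat W(B)=U^Lc_s(\tau)\prod_{p\ne s}\Lambda(b_p-a_p)\prod_{p=0}^L\frac{|\Omega(a_p)\Omega(b_p)|}2 .
\end{equation}
For a short, negatively detuned quench we have $\delta_*(b-a)\le\phi\le1$, and hence
\begin{equation}\label{compare}
\rho^{-1}\le\frac{\sin\phi}{\Lambda(b-a)}\le1,\qquad \rho^{-1}\le\tfrac12\le\cos\phi\le1 .
\end{equation}
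In particular, $W(B)$ then has the sign $(-1)^L$.

\subsection{Summation around a backbone}\label{sum}

We now show that the remaining histories change the bare weight only by a small amount per site. For every short quench and every backbone,
\begin{equation}\label{lemA}
|S(B)-W(B)|\le\widehat W(B)\big[e^{K_0(L+1)A^2}-1\big].
\end{equation}
If the quench is also negatively detuned, then
\begin{equation}\label{lemB}
S(B)=W(B)\,e^{\theta(B)},\qquad \theta(B)\in\mathbb R,\qquad|\theta(B)|\le K_0(L+1)A^2 .
\end{equation}

To prove these bounds, call a site a \emph{defect} if it carries an unmarked blip. An occupied slot can become empty only through a blip, so every other site has its bare history. Let $S(B,D)$ be the total weight of the histories whose set of defects is $D$. We bound it in three steps.

(i) \emph{Trigonometric factors.} A marked blip with $p\ne s$ has $m=1+m'$, where $m'\ge0$ counts its additional births. Since $\Lambda(b_p-a_p)\le1$,
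\begin{equation}
|\cos(\phi+m\pi/2)|\le[\Lambda(b_p-a_p)]^{1-m'} .
\end{equation}
We keep one factor $\Lambda(b_p-a_p)$ for $\widehat W$ and assign one inverse factor to each additional birth. The cosines of all other blips are bounded by $1$.

(ii) \emph{Births.} Consider a birth that is neither on the backbone nor the contact. Include its factor $U$ and the factor assigned in step (i), integrate over its time, and sum over its parent. Each parent slot has at most one marked blip, so the result is at most
\begin{equation}
z(UT+U/\Lambda)\le2zU/\Lambda\le1 .
\end{equation}
A direct contact has the same factor $c_s(\tau)\ge\frac12$ as in the bare history. A blocked contact therefore costs at most a relative factor $2$. The $n$ that it creates leads to an unmarked blip, because all marked blips of the active color have $b>\tau$.

(iii) \emph{Unmarked blips.} The two endpoints of an unmarked blip integrate to at most $A^2/4$. Two consecutive blips of a slot are linked by a return to $n$, by an ordinary birth, or by a blocked contact. These three options have total weight at most $2+1+2=5$. The same bound covers the first birth of a slot outside the backbone. A slot with $\nu$ unmarked blips has exactly $\nu$ such links, so it contributes at most $(5A^2/4)^\nu$.

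Summing over the two slots, each defect contributes at most $(1-5A^2/4)^{-2}-1\le4A^2$, provided $A^2\le1/5$. Thus
\begin{equation}\label{defect}
|S(B,D)|\le\widehat W(B)\,(4A^2)^{|D|}.
\end{equation}

Next we use locality. The weight of a history, including the constraints that fix its backbone, is a product of one factor per site. The factor of $v$ depends only on the histories of $v$ and its neighbors. Split $D$ into \emph{polymers}, the components obtained by joining defects at distance at most $2$. No factor then involves two polymers. Moreover, each polymer must contain a site on or adjacent to $\gamma$, since otherwise its first birth would have no parent.

At most $(ez^2)^r$ polymers of size $r$ contain a given site \cite{BCKL}. For $2e^2z^2(z^2+1)y\le1$ it follows that
\begin{equation}\label{animals}
\sum_{\text{polymers }D\ni v}(ey)^{|D|}\le2e^2z^2y\le\frac1{z^2+1}.
\end{equation}
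There are at most $(z+1)(L+1)$ sites on or adjacent to $\gamma$. The sum of $y^{|D|}$ over all possible nonempty defect sets is therefore at most $\exp[2e^2z^2(z+1)(L+1)y]-1$. Taking $y=4A^2$ proves Eq.~(\ref{lemA}).

Now assume (\ref{neg}). If $W(B)=0$, a factor $\Omega$ common to all histories vanishes, and $S(B)=0$. Otherwise locality gives
\begin{equation}
\frac{S(B)}{W(B)}=\Xi\equiv\sum_{\{D_\alpha\}}\prod_\alpha\zeta(D_\alpha),\qquad\zeta(D)=\frac{S(B,D)}{W(B)} .
\end{equation}
The sum runs over families of polymers that are compatible, meaning at mutual distance greater than $2$. In $\zeta(D)$, all factors cancel except those on or adjacent to $D$. These contain at most $2(z+1)|D|$ marked blips. Applying steps (i)--(iii) to these factors alone and using Eq.~(\ref{compare}), we obtain
\begin{equation}
|\zeta(D)|\le y^{|D|},\qquad y=4\rho^{2z+2}A^2 .
\end{equation}

We use the Koteck\'y-Preiss theorem \cite{KP} in the form of Theorem 5.4 of Ref.~\cite{FV}. Suppose that, for every polymer $D$, the sum of $|\zeta(D')|e^{|D'|}$ over all $D'$ incompatible with $D$ is at most $|D|$. Then $\ln\Xi$ is an absolutely convergent series in the $\zeta$'s with real coefficients, and $|\ln\Xi|\le\sum_D|\zeta(D)|e^{|D|}$.

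An incompatible $D'$ contains one of at most $(z^2+1)|D|$ sites, so Eq.~(\ref{animals}) verifies the hypothesis when $A_0$ is small enough. The $\zeta$'s are real. Hence $\Xi>0$ and $|\ln\Xi|\le2e^2z^2(z+1)(L+1)y$, which proves Eq.~(\ref{lemB}).

On a bipartite graph, the length of every walk from $i$ to $j$ has the parity of $R$. All terms of Eq.~(\ref{exact}) then have the same sign. We conclude that \emph{after a short, negatively detuned quench on any bipartite graph,}
\begin{equation}\label{sign}
(-1)^RC_{ij}(T)>0\qquad\text{for all }i\ne j .
\end{equation}

\subsection{1D chain}\label{chain}

For the walk along a chain of $R+1$ sites, the integral of the bare weight is
\begin{equation}\label{FR}
F_R(T)=(-U)^R\int_{\D_R}c_s(\tau)\cos\phi_s\prod_{p\ne s}\sin\phi_p\;\prod_{p=0}^R\frac{\Omega(a_p)\Omega(b_p)}2\,da_p\,db_p\prod_{p=1}^Rdt_p ,
\end{equation}
with
\begin{equation}\label{phichain}
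\phi_p=\int_{a_p}^{b_p}\big[Uc_{p-1}(t)\Theta(t_p-t)+Uc_{p+1}(t)\Theta(t_{p+1}-t)-\delta(t)\big]dt .
\end{equation}
Here $\Theta$ is the step function and $c_{-1}=c_{R+1}=0$. The function $c_p(t)$ equals $\frac12$ on $(a_p,b_p)$, equals $1$ on $(b_p,t_p^+)$, and vanishes elsewhere. We write $\widehat F_R$ for the corresponding integral of $\widehat W$.

On a shortest path in any graph, only consecutive sites are adjacent, so Eq.~(\ref{phichain}) applies there too. Every history other than a bare shortest path has more than $R+1$ blips. Thus $\N_{ij}F_R$ is the exact term of order $\Omega^{2R+2}$ in $C_{ij}$, for any $T$ and any protocol, and all lower orders vanish.

At short times we may replace $\sin\phi$ by $\phi$ and $\cos\phi$ by $1$, which gives the power $T^{4R+2}$ for every $R$. In the following evaluations $\Omega$ is constant. For $R=1$,
\begin{equation}
F_1=-\frac{\Omega^4U^2T^6}{288}+\frac{\Omega^4UT^2}{24}\int_0^Tt\,(T^2-t^2)\,\delta(t)\,dt+O(T^8).
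\end{equation}
For a linear sweep from $\delta_0$ to $\delta_f$ with mean $\delta_{\rm avg}$, this becomes
\begin{equation}\label{ramp}
F_1=-\frac{\Omega^4UT^6}{288}\Big[U-3\delta_{\rm avg}-\frac{\delta_f-\delta_0}{10}\Big]+O(T^8).
\end{equation}
The first two terms agree with Ref.~\cite{Wang}. The third has the same order in $T$, but it is absent from the second-order ME.

For $R=2$ and constant $\delta$, we use the unit $\Omega^6U^2T^{10}/58060800$. The term $s=1$ gives $1050U^2-5150U\delta+6300\delta^2$, and the terms $s=0,2$ together give $798U^2-3010U\delta+2700\delta^2$. Their sum is $24(77U^2-340U\delta+375\delta^2)$, again in agreement with Ref.~\cite{Wang}.

The size of $F_R$ at any distance follows from a closed formula. Let $M_R(h)$ be the modulus of Eq.~(\ref{FR}) with $\cos\phi_s$ replaced by $1$ and $\sin\phi_p$ replaced by $h(b_p-a_p)$. Integration over $a_p$ and $b_p$ gives $\frac12t_st_{s+1}$ for $p=s$, and $\frac h2t_p^+t_p^-(t_p^+-t_p^-)$ otherwise. The two sides of $s$ then factorize. Each side is an iteration of
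\begin{equation}\label{kernel}
\int_0^t\tfrac12\,tt'(t-t')\,t'^{\,4r+1}dt'=\frac{t^{4r+5}}{2(4r+3)(4r+4)} .
\end{equation}
A side with $r$ bonds gives $f_r=T^{4r+1}/[32^r\,r!\,(\frac34)_r]$, where $(x)_r$ is the rising factorial. The Chu-Vandermonde identity now yields
\begin{equation}\label{M}
M_R(h)=\frac{(Uh)^R}2\Big(\frac{\Omega^2}2\Big)^{R+1}\sum_{s=0}^Rf_sf_{R-s}
=\frac{\Omega^2T^2}4\Big(\frac{Uh\,\Omega^2T^4}{64}\Big)^R\frac{(R+\frac12)_R}{R!\,[(\frac34)_R]^2}.
\end{equation}
For constant $\delta$, the polynomial $M_R(\delta)$ is the term with the highest power of $\delta$ at order $T^{4R+2}$. Its coefficients for $R=1,2,3$ are $1/96$, $375/2419200$, and $28350/26824089600$, as in Ref.~\cite{Wang}. Furthermore, $\widehat F_R=M_R(\Lambda)$. For time-dependent $\Omega$ this is an upper bound if $\Omega$ is replaced by $\sup|\Omega|$. For a short, negatively detuned quench with constant $\Omega$,
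\begin{equation}\label{sandwich}
\tfrac12M_R(\delta_*/2)\le|F_R|\le M_R(\Lambda).
\end{equation}

We also need to compare chains of different lengths, for general $\Omega(t)$. For a short quench and $L\ge2$,
\begin{equation}\label{ratio}
\widehat F_L\le A^2\widehat F_{L-1},\qquad\text{and under (\ref{neg})}\qquad|F_L|\le\rho A^2|F_{L-1}| .
\end{equation}
To see this, consider the two sites joined by the contact. Let $v$ be the one with the smaller birth time, $v'$ the other one, and $u$ the parent of $v$. Delete $v$, and turn its birth into a contact with $u$ active and $v'$ passive. This gives a point of $\D_{L-1}$. The original point is recovered by specifying the old contact time, the blip of $v$, and which of $v$ and $v'$ was active. Integrating over these data, with the factor $U$ of the old contact, gives at most $2UT\cdot A^2/4\le A^2/4$.

The remaining factors of $v$ and $v'$ were at most $1$. The new factor of $v'$ is at least $\frac12$ in $\widehat W$ and at least $\frac14$ in $|W|$. The only other change is in $\sin\phi_u$, by a factor of at most $\rho$ according to Eq.~(\ref{compare}). This proves Eq.~(\ref{ratio}).

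\subsection{$2\times n$ and $n\times n$ lattices}

Let $\N^{(q)}$ be the number of walks of length $R+q$ from $i$ to $j$. The majorant $\widehat W$ does not depend on the shape of the walk. For a short quench, Eqs.~(\ref{exact}), (\ref{lemA}), and (\ref{ratio}) therefore give
\begin{equation}\label{master}
|C_{ij}-\N_{ij}F_R|\le\widehat F_R\Big[\sum_{q\ge0}\N^{(q)}A^{2q}e^{K_0(R+q+1)A^2}-\N_{ij}\Big].
\end{equation}
Since $\N^{(q)}\le z^{R+q}$, we find that \emph{on any graph and for any short quench,}
\begin{equation}\label{anygraph}
|C_{ij}-\N_{ij}F_R|\le K^RA^2\widehat F_R .
\end{equation}
The right-hand side is $O(T^{4R+4})$, uniformly in the system size. The argument also allows bond-dependent couplings with $|U_{vw}|\le U$. In that case $\N_{ij}F_R$ becomes the sum of Eq.~(\ref{FR}) over the shortest paths, each with its own couplings. This supplies an error bound for the superposition law of Ref.~\cite{Wang2}.

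On a rectangular array the walks can be counted more accurately. Let the array have $d\le z$ directions, and let $r_\alpha$ be the distance from $i$ to $j$ along direction $\alpha$. Then $\N_{ij}\ge R!/\prod_\alpha r_\alpha!$. Along each direction, any walk from $i$ to $j$ makes at least $r_\alpha$ steps of one sign. We can specify the walk by choosing these signs, the positions of these $R$ steps, their order, and the remaining $q$ steps. Hence
\begin{equation}\label{count}
\N^{(q)}\le\N_{ij}\binom{R+q}q\lambda^q,\qquad\lambda=2^{d+1}d ,
\end{equation}
where the case $q=0$ is trivial. We insert this into Eq.~(\ref{master}) and use $\sum_q\binom{R+q}qx^q=(1-x)^{-R-1}$. \emph{For any short quench on a rectangular array,} this gives
\begin{equation}\label{additive}
|C_{ij}-\N_{ij}F_R|\le\N_{ij}\widehat F_R\,\big(e^{KRA^2}-1\big).
\end{equation}

Equation (\ref{additive}) is not yet a relative bound, because $\widehat F_R/|F_R|$ can grow exponentially with $R$. We must compare the longer walks with $F_R$ itself. Call a position $p$ of a walk \emph{clean} if the only positions on sites adjacent to $\gamma_p$ are $p\pm1$. At a clean position, the bare phase is given by Eq.~(\ref{phichain}).

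A walk of length $R+q$ has at most $4q$ positions that are not clean. To prove this, sort the positions into levels by their distance from $i$. Each of the levels $0,\dots,R$ is visited, which leaves $q$ surplus positions. Call a visited level exceptional if it is visited more than once or lies above $R$. There are at most $q$ exceptional levels, and they hold at most $2q$ positions. At most $2q$ further positions lie on levels next to them. For any other position, its own level and the two neighboring levels are each visited at most once, so it is clean.

Now let the quench be short and negatively detuned. By Eq.~(\ref{compare}), the bare weight on such a walk is at most $\rho^{4q}$ times the chain weight in modulus. Equations (\ref{lemB}), (\ref{ratio}), and (\ref{count}) give
\begin{equation}
|C_{ij}|\le\N_{ij}|F_R|\,e^{K_0(R+1)A^2}\big(1-\lambda\rho^5A^2e^{K_0A^2}\big)^{-R-1}.
\end{equation}
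The array is bipartite, so all terms of Eq.~(\ref{exact}) have the sign of $F_R$. Keeping only the shortest paths gives the lower bound
\begin{equation}
|C_{ij}|\ge\N_{ij}|F_R|\,e^{-K_0(R+1)A^2}.
\end{equation}
For small enough $A_0$ these two inequalities prove the main result: \emph{Eq.~(\ref{main}) holds for every pair of sites of every rectangular array, whenever the quench satisfies (\ref{short}) and (\ref{neg}).}

The constants do not depend on the size of the array, so the result also holds in the thermodynamic limit. In the rest of the paper, $C_{kl}$ denotes the correlation at displacement $(k,l)$, with $k,l\ge0$ and $R=k+l$. On the infinite square lattice, and on the infinite ladder with $l=1$,
\begin{equation}\label{binomial}
e^{-2KRA^2}\le\frac{C_{kl}}{\binom Rk\,C_{R0}}\le e^{2KRA^2}.
\end{equation}
The relation $C_{11}\simeq2C_{20}$ of Refs.~\cite{Lienhard,Wang} is the case $R=2$.

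For constant $\Omega$ and fixed $T$, we can also combine Eqs.~(\ref{main}), (\ref{M}), and (\ref{sandwich}) with Stirling's formula. This gives
\begin{equation}\label{tail}
\ln|C_{ij}|=-2R\ln R+O(R).
\end{equation}
The decay is thus faster than the exponential suggested by the power $T^{4R+2}$ alone, and the leading term of its exponent is exact.

\subsection{Breakdown of the path law}

We finally identify the first term that violates the law. Take $R\ge2$ and a periodic $n\times n$ lattice with even $n>2R+2$. The argument applies equally to the periodic $2\times n$ lattice with $l=1$.

As in Ref.~\cite{Lienhard}, write $C_{ij}=\sum_gw(g)$, where $g$ runs over connected subgraphs containing $i$ and $j$. The weight $w(g)$ is the sum of the correlations on all bond subsets of $g$, with a minus sign for each removed bond. Allow the Rabi frequency to depend on the site for a moment. Then $w(g)$ is even in each $\Omega_v$. It vanishes if $\Omega_v=0$ for some site of $g$, since that atom stays in $|\!\downarrow\rangle$. Hence $w(g)$ is at least quadratic in every $\Omega_v$, and only graphs with at most $R+2$ sites contribute through order $\Omega^{2R+4}$.

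By parity, such a graph is a shortest path with at most one extra site. That site is attached either by one bond, or by two bonds to the positions $p-1$ and $p+1$. The number of one-bond attachments at each position is the same for every shortest path, so these graphs obey the path law exactly. A two-bond attachment gives a chain with one plaquette, which we call $g_p$. For each $p$ it has $\binom{R-2}{k-1}=\binom Rk\frac{kl}{R(R-1)}$ embeddings. Thus, for any protocol and any $T$,
\begin{equation}\label{kl}
C_{kl}=\binom Rk\Big[C_{R0}+\frac{kl}{R(R-1)}\,P_R\Big]+O(\Omega^{2R+6}),\qquad P_R=\sum_{p=1}^{R-1}w(g_p).
\end{equation}

We evaluate $P_R$ as $T\to0$, for constant $\Omega$ and constant $\delta<0$. In the bounds of Sec.~\ref{sum}, each unmarked blip costs a factor $O(A^2)$, and $\widehat F_L=O(T^{4L+2})$. The histories with at least $R+3$ blips therefore sum to $O(T^{4R+6})$. This covers the remainder in Eq.~(\ref{kl}).

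The other histories that contribute to $w(g_p)$ have exactly one blip on each site. The backbone takes one of the two routes around the plaquette. The remaining site $v$ is born at a time $t$ from one of the positions $p\pm1$. The alternating sum defining $w(g_p)$ keeps only the change in weight caused by the second bond of $v$.

If $s=p\pm1$, or if the change is taken in $\cos\phi_v$, Eq.~(\ref{blip}) shows that the contribution is $O(T^{4R+6})$. In the remaining case, the parent has $m=2$, and its factor $-U\sin\phi$ becomes $-U^2dt$ to leading order. The phase of the other neighbor changes by $U\int c_v(t')\,dt'$. Integrating $c_v(t')$ over the blip of $v$ gives $\Omega^2tt'/4$ for $t'<t$. After adding the two choices of parent, the product $\phi_{p-1}\phi_{p+1}$ in the bare weight is replaced by $U^2\Omega^2Y_p/4$, where
\begin{equation}
Y_p=\int_{a_{p-1}}^{b_{p-1}}dt\int_{a_{p+1}}^{b_{p+1}}dt'\;tt'\chi,\qquad
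\chi=\begin{cases}1,&|p-s|\ge2,\\0,&|p-s|=1,\\\Theta(\tau-\min(t,t')),&p=s .\end{cases}
\end{equation}
The step function appears for $p=s$ because the two neighbors then have different colors.

Let $\mathbb E$ be the average over $\D_R$ with the positive density proportional to $c_s(\tau)\prod_{p\ne s}\phi_p$. Including both routes, we obtain
\begin{equation}\label{violation}
\frac{C_{kl}}{\binom Rk\,C_{R0}}=1+\frac{kl}{R(R-1)}\,\Gamma_R\,\Omega^2T^2+O(T^4),\qquad
\Gamma_R=\frac{U^2}{2T^2}\,\mathbb E\sum_{p=1}^{R-1}\frac{Y_p}{\phi_{p-1}\phi_{p+1}}>0 .
\end{equation}
By scaling, $\Gamma_R$ does not depend on $T$.

For $R=2$ only $s=1$ contributes, and symmetry replaces the step function by $\frac12$. Each end site then gives $\int_0^T\!\!\int_0^T tt'\min(t,t')[T-\max(t,t')]\,dt\,dt'=T^6/45$, so that
\begin{equation}\label{C11}
C_{11}-2C_{20}=\frac{\Omega^8U^4}{64}\Big(\frac{T^6}{45}\Big)^2+O(T^{14})=\frac{\Omega^8U^4T^{12}}{129600}+O(T^{14}).
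\end{equation}
This number already appears, as the coefficient $448/58060800$ of $U_1^2U_2^2$, in the symbolic expansion of $C_{11}$ in Ref.~\cite{Wang2}. It provides an independent check of Eq.~(\ref{violation}).

It remains to show that $\Gamma_R$ grows linearly with $R$. For $|p-s|\ge2$, the bound $\phi\le\Lambda(b-a)$ gives
\begin{equation}
\frac{Y_p}{\phi_{p-1}\phi_{p+1}}\ge\frac{b_{p-1}b_{p+1}}{4\Lambda^2}.
\end{equation}
For $R\ge8$ there are at least $R/2$ such $p$. Put $X=\sum_{p\ne s}\ln(T/b_p)\ge0$. Each $b_p$ occurs in at most two products, so the inequality of arithmetic and geometric means gives
\begin{equation}
\sum_{|p-s|\ge2}b_{p-1}b_{p+1}\ge\tfrac12RT^2e^{-4X/R}.
\end{equation}

To bound $\mathbb E\,e^X$, use $\phi_pT/b_p\le\Lambda T$ in the numerator and $\phi_p\ge|\delta|(b_p-a_p)$ in the normalization. Both integrals then factorize as in Sec.~\ref{chain}. The numerator has the kernel $Tt'(t-t')$, whose successive integrations give the factors $1/[(3r+3)(3r+4)]$. Each is less than four times the corresponding factor in Eq.~(\ref{kernel}). Hence $\mathbb E\,e^X\le(4\Lambda/|\delta|)^R$. Jensen's inequality gives $\mathbb E\,e^{-4X/R}\ge(\mathbb E\,e^X)^{-4/R}$, and therefore
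\begin{equation}\label{Gamma}
\Gamma_R\ge\frac{U^2}{16\Lambda^2}\Big(\frac{|\delta|}{4\Lambda}\Big)^4R\qquad(R\ge8).
\end{equation}

On the diagonal $k=l$, the relative violation in Eq.~(\ref{violation}) is thus at least a constant times $RA^2$ as $T\to0$. \emph{The exponent in Eq.~(\ref{main}) is therefore optimal up to the value of $K$,} even if $F_R$ is replaced by any other function of the distance and the protocol.

\section{Discussion and conclusion}\label{discussion}

Equation (\ref{kl}) suggests a test that needs no knowledge of the pulse shape. Within one Manhattan shell, the correlation per shortest path should be linear in the product $kl$ at weak drive. The smallest instance of this correction is the excess of $C_{11}$ over $2C_{20}$, which is already present in the $2\times n$ lattice. It comes from a plaquette formed by two shortest paths and starts at order $T^{4R+4}$, whereas longer backbones enter only at order $T^{4R+10}$. A second test follows from Eq.~(\ref{ramp}): reversing a linear sweep changes the nearest-neighbor correlation at leading order, although $\delta_{\rm avg}$ stays the same.

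The results have three limitations. First, we have not optimized the constants. The value of $A_0$ in the proof is far below experimental pulse areas, so the long-time agreement found numerically in Ref.~\cite{Wang} remains unproved. Second, Eqs.~(\ref{main}) and (\ref{sign}) assume negative detuning. Some condition on $\delta$ is necessary, since Eq.~(\ref{ramp}) changes sign at the constant detuning $\delta=U/3$. For resonant drives and sweeps through resonance, our uniform bounds are the additive ones, Eqs.~(\ref{anygraph}) and (\ref{additive}). Third, like Ref.~\cite{Wang}, we assume coherent dynamics and nearest-neighbor interactions. A van der Waals tail couples distant atoms directly and is expected to mask the decay (\ref{tail}) at large $R$.

To conclude, we have written the connected correlation of the driven Ising model as an exact sum over backbones. For a short, negatively detuned quench on a bipartite graph, all terms of this sum have the same sign. This gives the N\'eel pattern at every distance and, on rectangular arrays, the shortest-path law, on a time interval independent of distance and system size. The law is accurate when $RA^2\ll1$, and the plaquette correction shows that its error is of order $RA^2$.

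\end{document}
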